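\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FE}{\mathscr{E}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[The figure-eight knot at an affine representation]
{A short proof of the asymptotic formula for the colored Jones polynomial
of the figure-eight knot at an affine representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Murakami's asymptotic formula for the
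$N$-dimensional colored Jones polynomial of the figure-eight knot at
$\exp\bigl((\kappa+2p\pi i)/N\bigr)$, for $\kappa=\arccosh(3/2)$ and every
positive integer $p$. The proof applies the residue theorem to one rectangle.
It uses neither the quantum dilogarithm nor the Poisson summation formula,
and it improves the relative error from $O(N^{-1/3})$ to $O(N^{-2/3})$.
\end{abstract}
\maketitle

\section{Introduction}

Write $J_N(K;q)$ for the colored Jones polynomial of a knot $K\subset S^3$
whose color is the irreducible $\mathfrak{sl}(2;\C)$-module of dimension $N$,
scaled to take the value $1$ on the unknot. According to the volume conjecture
\cite{Kashaev,MM}, the exponential growth rate of $|J_N(K;e^{2\pi i/N})|$
should be the volume of $S^3\setminus K$ divided by $2\pi$. When $2\pi i$ is
replaced by another complex number $\xi$, the volume is expected to give way
to the Chern--Simons invariant of a representation
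$\pi_1(S^3\setminus K)\to\mathrm{SL}(2;\C)$ determined by $\xi$; see
\cite{Mu13}.

The best understood case is the figure-eight knot $\FE$. Set
$\kappa:=\arccosh(3/2)$ and let $p$ be a positive integer. Murakami found the
asymptotics of $J_N(\FE;e^{(u+2p\pi i)/N})$ for $0<u<\kappa$ in
\cite{Mu13,MuCJM} and for $u>\kappa$ in \cite{MuSL2R}. At $u=\kappa$, where
$e^u$ is a root of the Alexander polynomial, two saddle points merge and the
representation becomes affine. The analogous case with $p=0$ had been treated
earlier.

\begin{thm}[Hikami and Murakami \cite{HM}]
As $N\to\infty$,
\[
  J_N\bigl(\FE;e^{\kappa/N}\bigr)\sim
  \frac{\Gamma(1/3)}{3^{2/3}}\left(\frac N\kappa\right)^{2/3}.
\]
\end{thm}

Our purpose is to give a new proof of the result for $p\ge1$, which is
\cite[Theorem~1.8]{MuAGT}. The argument given there yields the error term
$O(N^{-1/3})$. Throughout, logarithms and powers take their principal values,
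with arguments in $(-\pi,\pi]$.

\begin{thm}\label{thm:main}
Let $p$ be a positive integer, $\xi:=\kappa+2p\pi i$, and
$S_\kappa(\FE):=2\kappa\pi i$. Then, as $N\to\infty$,
\begin{multline*}
  J_N\bigl(\FE;e^{\xi/N}\bigr)\\
  =J_p\bigl(\FE;e^{4\pi^2N/\xi}\bigr)
  \frac{\Gamma(1/3)e^{\pi i/6}}{3^{1/6}}
  \left(\frac N\xi\right)^{2/3}
  \exp\left(\frac{S_\kappa(\FE)}{\xi}N\right)
  \bigl(1+O(N^{-2/3})\bigr).
\end{multline*}
\end{thm}

\begin{cor}\label{cor:conj}
For $\xi':=-\kappa+2p\pi i$, the value $J_N(\FE;e^{\xi'/N})$ is given by the
complex conjugate of the right-hand side above.
\end{cor}

\begin{rem}
The relation of $S_\kappa(\FE)$ to the Chern--Simons invariant of the affine
representation is explained in \cite[\S~6]{MuAGT}. In our proof this number
arises as a period of the logarithm of the Alexander polynomial
(Lemma~\ref{lem:period}).
\end{rem}

The proof in \cite{MuAGT} continues Faddeev's quantum dilogarithm beyond its
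strip of definition and estimates it on the larger domain. It then divides the
sum for $J_N$ into $p$ blocks, and applies the Poisson summation formula and
the saddle point method to each block. The later papers \cite{Mu26,HS} treat
other values of $\xi$ along the same lines.

Two observations let us dispense with this apparatus. First, the factor $J_p$
matters only through its leading monomial \cite[Remark~1.10]{MuAGT}.
Accordingly, a crude estimate removes all but roughly the last $N/(2p)$ terms
of the sum. Second, the remaining terms have to be interpolated only on a
fixed rectangle, and there Cauchy's integral formula and one gamma function
produce an exact interpolation. The residue theorem then turns the sum into an
integral around a rectangle that has the saddle point as a corner.

Several ingredients come from earlier work. The potential $\Phi$ below, its
saddle point, and the two directions of descent that we use are those of
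\cite{MuAGT}, in another coordinate. Reading the logarithm of a summand as a
Riemann sum is the method of \cite{HM}, and classical summation formulas also
replace the quantum dilogarithm at roots of unity in \cite{BD,GZ}. Summation
by residues in the manner of Abel and Plana was applied to this knot, together
with the quantum dilogarithm, in \cite{AH,Mu13}. Lemma~\ref{lem:primitive} is
an elementary instance of the theory of difference equations with small step
\cite{FS}. No result of these papers is assumed. Apart from basic complex
analysis, we quote only Stirling's formula \eqref{eq:Stirling} and the
Habiro--L\^e formula \eqref{eq:HL}.

Section~\ref{sec:interpolation} constructs the interpolating function, and
Section~\ref{sec:sum} expresses $J_N$ through its values.
Section~\ref{sec:residue} converts the sum to an integral and localizes it at
the corner. Section~\ref{sec:Laplace} evaluates that contribution and finishes
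the proof.

\section{Holomorphic interpolation}\label{sec:interpolation}

We fix $p$, take $N$ large, and set $h:=\xi/N$. Implied constants are
independent of $N$ and of the variables and indices in the formula. We will
use that $1/2<\kappa<1$ and $0<\arg\xi<\pi/2$. We will also use the midpoint
rule: if $g$ is holomorphic near the segment $I=[w-\eta/2,w+\eta/2]$, then
\begin{equation}\label{eq:midpoint}
  \left|\eta\,g(w)-\int_I g(v)\,dv\right|\le|\eta|^3\max_I|g''|.
\end{equation}

Let
\[
  f(v):=3-2\cosh v,
\]
which is the Alexander polynomial of $\FE$ at $e^v$. Its zeros are simple and
lie at $\pm\kappa+2\pi i\Z$. It takes values in $(-\infty,0]$ exactly on the
slits $\{s+2m\pi i\mid s\in\R,\ |s|\ge\kappa,\ m\in\Z\}$. The complement
$\Omega$ of these slits is simply connected, and we define
\[
  \Phi(v):=\int_0^v\log f(w)\,dw\qquad(v\in\Omega).
\]

\begin{lem}\label{lem:period}
We have $\Phi(v)=-v^3/3+O(v^5)$ near $0$, and
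$\Phi(v+2\pi i)=\Phi(v)+2\kappa\pi i$ on $\Omega$.
\end{lem}

\begin{proof}
The first claim holds because $f(v)=1-v^2+O(v^4)$. For real $t$ we have
$f(it)=3-2\cos t=e^{\kappa}|1-e^{-\kappa+it}|^2$, so the mean value property
gives
\begin{equation}\label{eq:mean}
  \int_0^{2\pi}\log(3-2\cos t)\,dt
  =2\int_0^{\pi}\log(3-2\cos t)\,dt=2\kappa\pi.
\end{equation}
Since $\Phi'$ has period $2\pi i$, the second claim follows.
\end{proof}

Consider the two rectangles
\begin{align*}
  R&:=\{v\in\C\mid 0\le\Re v\le2,\ -4\le\Im v\le0\},\\
  D&:=\{v\in\C\mid -1/2\le\Re v\le3,\ -5\le\Im v\le1\}.
\end{align*}
The part of $R$ outside $\Omega$ is the segment $[\kappa,2]$. Both $\log f(v)$
and $\log(\kappa-v)$ are continuous on $R\setminus\{\kappa\}$, because $f(v)$
and $\kappa-v$ have positive imaginary parts just below that segment. The
singularity of $\log f$ at $\kappa$ is logarithmic, so $\Phi$ extends
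continuously to $R$. On $R$ we always use this extension.

\begin{lem}\label{lem:primitive}
Let $\Psi$ be a fixed function, holomorphic near $D$. There are holomorphic
functions $L_N$ on $\Int D$ such that
\[
  L_N(v+h/2)-L_N(v-h/2)=\Psi'(v)\qquad\text{if $v\pm h/2\in\Int D$},
\]
and $L_N(v)=\Psi(v)/h+O(N^{-1})$ on $R$.
\end{lem}

\begin{proof}
For $\zeta\in\partial D$, let $\eta:=h$ on the top and right sides, and
$\eta:=-h$ on the other two. Since $h$ lies in the first quadrant, the ray
$\zeta+t\eta$ ($t\ge0$) does not meet $\Int D$. Hence the formulas
\[
  k(\zeta,v):=\sum_{j=0}^\infty
  \frac{\eta}{\bigl(\zeta+(j+\frac12)\eta-v\bigr)^2},
  \qquad
  L_N(v):=\frac1{2\pi ih}\int_{\partial D}\Psi(\zeta)k(\zeta,v)\,d\zeta
\]
define a holomorphic function $L_N$ on $\Int D$. For either sign of $\eta$,
telescoping gives
\[
  k(\zeta,v+h/2)-k(\zeta,v-h/2)=\frac h{(\zeta-v)^2},
\]
so the difference equation is Cauchy's formula for $\Psi'$.

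The series $k(\zeta,v)$ is the midpoint sum for the integral of
$(w-v)^{-2}\,dw$ along the ray, and this integral equals $(\zeta-v)^{-1}$.
For $v\in R$ we have $|\zeta+t\eta-v|\ge(1+t/N)/2$. Thus \eqref{eq:midpoint}
gives
\[
  k(\zeta,v)-\frac1{\zeta-v}
  =O\Bigl(N^{-3}\sum_{j\ge0}(1+j/N)^{-4}\Bigr)=O(N^{-2}),
\]
and the estimate follows from Cauchy's formula for $\Psi$.
\end{proof}

The lemma does not apply to $\Phi$ itself, because $f$ vanishes at $\kappa$.
A gamma function accounts for this zero. We use Stirling's formula
\cite[(5.11.8)]{DLMF} in the form
\begin{equation}\label{eq:Stirling}
  \Gamma\left(z+\tfrac12\right)
  =\sqrt{2\pi}\exp\left(z\log z-z+O\Bigl(\frac1{1+|z|}\Bigr)\right)
  \qquad(|\arg z|\le\pi-\theta)
\end{equation}
for fixed $\theta>0$. It holds on the whole closed sector, including $z=0$,
since $z\log z$ is continuous there and $\Gamma(z+\frac12)$ has no zeros or
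poles there.

\begin{prop}\label{prop:A}
There are functions $A_N$, holomorphic near $R$, such that
\begin{align}
  A_N(v+h/2)&=f(v)A_N(v-h/2)&&\text{if $v\pm h/2\in R$},\label{eq:A_rec}\\
  A_N(v)&=\exp\left(\frac{\Phi(v)}h
   +O\Bigl(\frac1{1+N|v-\kappa|}\Bigr)\right)
   &&\text{for $v\in R$}.\label{eq:A_asy}
\end{align}
\end{prop}

\begin{proof}
On $R$ let $\Psi(v):=\Phi(v)+(\kappa-v)\bigl(\log(\kappa-v)-1\bigr)$. Then
$e^{\Psi'(v)}=f(v)/(\kappa-v)$ in $\Int R$. This quotient is holomorphic and
has no zeros near $D$, so $\Psi$ extends holomorphically to a neighborhood of
$D$. With $L_N$ from Lemma~\ref{lem:primitive}, define
\[
  A_N(v):=\frac{\sqrt{2\pi}\,h^{-z}}{\Gamma(z+\frac12)}\,e^{L_N(v)},
  \qquad z:=\frac{\kappa-v}h.
\]
Then
\[
  \frac{A_N(v+h/2)}{A_N(v-h/2)}
  =h\,\frac{\Gamma(z+1)}{\Gamma(z)}\,e^{\Psi'(v)}
  =(\kappa-v)e^{\Psi'(v)}=f(v).
\]
For $v\in R\setminus\{\kappa\}$ we have $0\le\arg(\kappa-v)\le\pi$. Therefore
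$|\arg z|\le\pi-\arg\xi$ and $\log h+\log z=\log(\kappa-v)$. By
\eqref{eq:Stirling} and Lemma~\ref{lem:primitive}, $A_N(v)$ is the exponential
of
\[
  -z\bigl(\log(\kappa-v)-1\bigr)+\frac{\Psi(v)}h
  +O\Bigl(\frac1{1+|z|}+\frac1N\Bigr).
\]
The first two terms add up to $\Phi(v)/h$. As $R$ is bounded, this gives
\eqref{eq:A_asy}, which extends to $v=\kappa$ by continuity.
\end{proof}

\section{The colored Jones polynomial}\label{sec:sum}

We start from the formula of Habiro \cite{Habiro} and L\^e \cite{Le}, also
proved in \cite[Theorem~5.1]{Masbaum}:
\begin{equation}\label{eq:HL}
  J_N(\FE;q)=\sum_{k=0}^{N-1}\prod_{l=1}^k\bigl(q^N+q^{-N}-q^l-q^{-l}\bigr).
\end{equation}
At $q=e^h$ the $l$-th factor is $f(lh)$. Numbering the terms from the end, we
get
\begin{equation}\label{eq:b}
  e^{-2p\kappa\pi i/h}J_N(\FE;e^h)=\sum_{j=0}^{N-1}b_j,
  \qquad
  b_j:=e^{-2p\kappa\pi i/h}\prod_{l=1}^{N-1-j}f(lh).
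\end{equation}
We also set
\[
  v_j:=\kappa-\left(j+\tfrac12\right)h,\qquad
  M:=\left\lceil\frac N{2p}\right\rceil,\qquad
  \tau:=M\Im h.
\]
Then $\tau\ge\pi$ and $\tau\to\pi$ as $N\to\infty$. For large $N$, therefore,
$\tau<4$ and $v_0,\dots,v_M\in R$.

Sizes are measured by the function
$H(v):=\Re\bigl(\overline\xi\,\Phi(v)\bigr)$, since
$|e^{\Phi(v)/h}|=e^{NH(v)/|\xi|^2}$. From now on we write $v=s-it$ with $s,t$
real, so that $t$ increases downward. Since $\Phi'=\log f$, we have
\begin{equation}\label{eq:dH}
  \frac{\partial H}{\partial s}=\kappa\log|f|+2p\pi\arg f,
  \qquad
  \frac{\partial H}{\partial t}=\kappa\arg f-2p\pi\log|f|.
\end{equation}

\begin{lem}\label{lem:low}
If $0\le s\le\kappa$ and $t\ge\pi$, and $s-it\in\Omega$, then $H(s-it)\le-1$.
\end{lem}

\begin{proof}
On the imaginary axis $f=3-2\cos t\ge1$, so \eqref{eq:dH} and \eqref{eq:mean}
give $H(-it)\le-2p\pi^2\kappa$. For $0\le s<\kappa$ we have
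$|f-3|\le2\cosh s<3$. Hence $|f|<6$ and $|\arg f|<\pi/2$, and so
$\partial H/\partial s\le\log6+p\pi^2$. It follows that
$H(s-it)\le-\kappa(p\pi^2-\log6)<-1$.
\end{proof}

\begin{prop}\label{prop:sum}
There are numbers $c_N=1+O(N^{-1})$ such that
\[
  e^{-2p\kappa\pi i/h}J_N(\FE;e^h)
  =c_N\sum_{j=0}^{M-1}A_N(v_j)+O\bigl(Ne^{-N/|\xi|^2}\bigr).
\]
\end{prop}

\begin{proof}
Suppose first that $M\le j\le N-1$, and let $k:=N-1-j$. The point
$(k+\frac12)h=v_j+2p\pi i$ lies on the segment from $0$ to
$(1-\frac1{2p})\xi$, which is a fixed compact subset of $\Omega$. By
\eqref{eq:midpoint} and Lemma~\ref{lem:period},
\[
  \sum_{l=1}^k\log f(lh)
  =\frac{\Phi(v_j+2p\pi i)-\Phi(h/2)}h+O(N^{-1})
  =\frac{\Phi(v_j)+2p\kappa\pi i}h+O(N^{-1}).
\]
Thus
\begin{equation}\label{eq:b_asy}
  b_j=\exp\bigl(\Phi(v_j)/h+O(N^{-1})\bigr)\qquad(M\le j\le N-1).
\end{equation}
Lemma~\ref{lem:low} applies to these $v_j$, so the corresponding terms of
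\eqref{eq:b} add up to $O(Ne^{-N/|\xi|^2})$.

For $1\le j\le M$, the periodicity of $f$ and \eqref{eq:A_rec} give
\[
  \frac{b_{j-1}}{b_j}=f(\xi-jh)=f(\kappa-jh)=\frac{A_N(v_{j-1})}{A_N(v_j)}.
\]
Hence $b_j=c_NA_N(v_j)$ holds exactly for $0\le j\le M$, with $c_N$
independent of $j$. Since $|v_M-\kappa|\ge\pi$, comparing \eqref{eq:b_asy}
with \eqref{eq:A_asy} at $j=M$ shows that $c_N=1+O(N^{-1})$.
\end{proof}

\section{Residue formula}\label{sec:residue}

Let $C_N$ be the boundary of the rectangle $0\le s\le2$, $0\le t\le\tau$,
oriented clockwise (Figure~\ref{fig:contour}). The function
\[
  K_N(v):=\frac1{1+e^{2\pi i(v-\kappa)/h}}
\]
has simple poles at the points $v_j$ ($j\in\Z$), each with residue
$-h/(2\pi i)$. The poles inside $C_N$ are $v_0,\dots,v_{M-1}$, and none lies
on $C_N$. Therefore
\begin{equation}\label{eq:residue}
  \sum_{j=0}^{M-1}A_N(v_j)=\frac1h\int_{C_N}A_N(v)K_N(v)\,dv.
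\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[x=1.9cm,y=0.9cm]
  \draw (0,0) rectangle (2,-3.2);
  \draw[->] (0,-2.2)--(0,-1.6);
  \draw[->] (1.2,0)--(1.55,0);
  \draw[line width=2pt] (0,-0.6)--(0,0)--(0.3,0);
  \foreach \j in {0,...,7}
    \fill ({0.96-0.06*(\j+0.5)},{-0.4*(\j+0.5)}) circle[radius=1.3pt];
  \draw (0.96,-0.06)--(0.96,0.06);
  \node[above] at (0,0) {$0$};
  \node[above] at (0.96,0) {$\kappa$};
  \node[above] at (2,0) {$2$};
  \node[left] at (0,-3.2) {$-i\tau$};
  \node[right] at (0.93,-0.28) {$v_0$};
  \node[right] at (0.52,-2.92) {$v_{M-1}$};
\end{tikzpicture}
\caption{The contour $C_N$ and the poles it encloses. The main term comes from
the thick corner.}
\label{fig:contour}
\end{figure}

\begin{prop}\label{prop:corner}
For each $\delta>0$ there is $\varepsilon>0$ such that
$A_N(v)K_N(v)=O(e^{-\varepsilon N})$ for all $v\in C_N$ with $|v|\ge\delta$.
\end{prop}

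\begin{proof}
The horizontal sides of $C_N$ are at distance at least $\frac12\Im h$ from the
poles. The vertical sides stay a fixed distance away from the line
$\kappa+\R\xi$ that carries the poles, because this line meets $s=0$ at
$t=2p\pi>4$ and meets $s=2$ at some $t<0$. So the distance from $(v-\kappa)/h$
to $\Z+\frac12$ is bounded below on $C_N$, and $K_N=O(1)$ there. Since
$K_N=(1-K_N)e^{-2\pi i(v-\kappa)/h}$, we also have
$K_N=O\bigl(|e^{-2\pi i(v-\kappa)/h}|\bigr)$. With \eqref{eq:A_asy}, this
gives
\[
  A_NK_N=O\bigl(e^{N\min\{H,\widetilde H\}/|\xi|^2}\bigr)
  \quad\text{on $C_N$},
\]
where
\[
  \widetilde H(v)
  :=\Re\Bigl(\overline\xi\bigl(\Phi(v)-2\pi i(v-\kappa)\bigr)\Bigr)
  =H(v)-4p\pi^2(s-\kappa)-2\pi\kappa t.
\]
We use $H$ where $s\le\kappa$, and $\widetilde H$ where $s\ge\kappa$.

\emph{The part $s\le\kappa$.}
We have $f(-it)>1$ for $0<t\le4$, and $0<f(s)<1$ for $0<s<\kappa$. By
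\eqref{eq:dH}, $H$ decreases strictly from $H(0)=0$ along both the left side
and the top side. On the bottom side $H\le-1$ by Lemma~\ref{lem:low}.

\emph{The part $s\ge\kappa$.}
By the previous case, $\widetilde H(\kappa)=H(\kappa)<0$ and
$\widetilde H(\kappa-i\tau)\le-1$. On the horizontal sides
$|f|\le3+2\cosh2<11$, so for $s>\kappa$
\[
  \frac{\partial\widetilde H}{\partial s}
  =\kappa\log|f|+2p\pi(\arg f-2\pi)\le\log11-2p\pi^2<0.
\]
On the right side $|f|\ge2\sinh2-3>1$, so
\[
  \frac{\partial\widetilde H}{\partial t}
  =\kappa(\arg f-2\pi)-2p\pi\log|f|<0.
\]
Hence $\widetilde H\le\max\{H(\kappa),-1\}<0$ on this whole part.

Since $H$ does not depend on $N$, these bounds show that
$\min\{H,\widetilde H\}$ is at most a negative constant, independent of $N$,
at the points of $C_N$ with $|v|\ge\delta$.
\end{proof}

\section{Laplace's method at the corner}\label{sec:Laplace}

\begin{prop}\label{prop:Laplace}
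We have
\[
  \int_{C_N}A_N(v)K_N(v)\,dv
  =\frac{\Gamma(1/3)e^{\pi i/6}}{3^{1/6}}\,h^{1/3}+O(N^{-1}).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:corner}, it suffices to integrate from $-i\delta$ to
$0$ and then from $0$ to $\delta$, for a small fixed $\delta>0$. At $v=0$ we
have $\Re\bigl(2\pi i(v-\kappa)/\xi\bigr)=-4p\pi^2\kappa/|\xi|^2<0$. So if
$\delta$ is small, $K_N-1$ is exponentially small on this path, and
\eqref{eq:A_asy} gives $A_NK_N=e^{\Phi/h}\bigl(1+O(N^{-1})\bigr)$.

On the path, $v^3$ equals $|v|^3$ or $i|v|^3$, and both $1/\xi$ and $i/\xi$
have positive real parts. By Lemma~\ref{lem:period} we can therefore shrink
$\delta$ so that $\Phi(v)/h$ and $-v^3/(3h)$ both have real part at most
$-aN|v|^3$, with a constant $a>0$. Their difference is $O(N|v|^5)$. Using
$|e^x-e^y|\le|x-y|e^{\max\{\Re x,\Re y\}}$, we obtain
\[
  A_N(v)K_N(v)=e^{-v^3/(3h)}+O\bigl((N^{-1}+N|v|^5)e^{-aN|v|^3}\bigr).
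\]
The error term integrates to $O(N^{-1})$. In the main term we extend both
segments to infinity, at an exponentially small cost. Since
$\int_0^\infty e^{-cx^3/3}\,dx=3^{-2/3}\Gamma(1/3)c^{-1/3}$ for $\Re c>0$, the
result is
\[
  i\int_0^\infty e^{-it^3/(3h)}\,dt+\int_0^\infty e^{-s^3/(3h)}\,ds
  =\bigl(e^{\pi i/3}+1\bigr)\frac{\Gamma(1/3)}{3^{2/3}}\,h^{1/3}.
\]
Finally, $e^{\pi i/3}+1=\sqrt3\,e^{\pi i/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sum}, formula \eqref{eq:residue} and
Proposition~\ref{prop:Laplace} combine to give
\begin{equation}\label{eq:final}
  J_N\bigl(\FE;e^{\xi/N}\bigr)
  =e^{2p\kappa\pi iN/\xi}
  \left(\frac{\Gamma(1/3)e^{\pi i/6}}{3^{1/6}}
  \left(\frac N\xi\right)^{2/3}+O(1)\right).
\end{equation}
Let $Q:=e^{4\pi^2N/\xi}$, whose modulus grows exponentially with $N$. From
$\kappa=\xi-2p\pi i$ we get $e^{2\kappa\pi iN/\xi}=Q^p$. By \eqref{eq:HL}, the
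Laurent polynomial $J_p(\FE;q)$ has leading term $q^{p(p-1)}$. Hence
\[
  e^{2p\kappa\pi iN/\xi}=Q^{p(p-1)}Q^p
  =J_p(\FE;Q)\,e^{2\kappa\pi iN/\xi}\bigl(1+O(|Q|^{-1})\bigr).
\]
Substituting this into \eqref{eq:final} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
We argue as in \cite{MuAGT}. The polynomial \eqref{eq:HL} has real
coefficients and is invariant under $q\mapsto q^{-1}$. Since
$\xi'=-\overline\xi$, the numbers $J_N(\FE;e^{\xi'/N})$ and
$J_N(\FE;e^{\xi/N})$ are complex conjugates.
\end{proof}

\end{document}
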